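\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Top}{top}

\title{Outlier-Robust Sparse Estimation via Filtering on Pairs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

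\begin{abstract}
Diakonikolas, Kane, Karmalkar, Price and Stewart showed that the $k$-sparse mean of a spherical Gaussian can be estimated from $\widetilde O(k^2\log d/\eps^2)$ samples, an $\eps$-fraction of them corrupted, to error $O(\eps\sqrt{\log(1/\eps)})$ in polynomial time and without convex programming. We give a short, self-contained proof. The usual filter scores each point against the current estimate of the mean, so its analysis must control the error of that estimate at every step. We score pairs of points instead, and charge a high score to both endpoints, as in the factor-two approximation for vertex cover. No estimate of the mean is needed until the filter has stopped. The argument covers every corruption rate below $1/2$. It also proves the companion theorem on robust sparse PCA, with $O(k^2\log d/\eps^2)$ samples in place of $O(k^4\log^4(d/\eps)/\eps^2)$.
\end{abstract}

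\section{Introduction}

\subsection{Background}

Sparsity makes it possible to estimate a $d$-dimensional parameter from far fewer than $d$ samples. Robust statistics~\cite{Hub64} asks for estimates that survive when part of the data is arbitrary. We consider the two requirements together, in the following standard model.

\begin{definition}\label{def:adv}
Let $0<\eps<1/2$. An \emph{$\eps$-corrupted} set of $N$ samples from a distribution $D$ is obtained from $N$ independent draws from $D$ by changing at most $\eps N$ of them. The changes are arbitrary and may depend on all the draws.
\end{definition}

In \emph{robust sparse mean estimation}, $D=\cN(\mu,I)$ and we seek the $k$-sparse vector $\mu\in\R^d$. In \emph{robust sparse PCA}, $D=\cN(0,I+\rho vv^T)$ and we seek the $k$-sparse unit vector $v$, up to sign.

Following the first efficient robust estimators for dense problems~\cite{DKK+16,LRV16}, Balakrishnan, Du, Li and Singh~\cite{BDLS17} solved both problems using the ellipsoid method with a semidefinite separation oracle. Diakonikolas, Kane, Karmalkar, Price and Stewart~\cite{DKK+19} then solved them by iterative filtering, using only basic matrix operations. Our purpose is to prove the theorems of~\cite{DKK+19} more simply.

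\subsection{Our Results and Techniques}

The main theorem is the following (Theorems 1.2 and 4.1 of~\cite{DKK+19}).

\begin{theorem}[Robust Sparse Mean Estimation]\label{thm:mean-intro}
There is a deterministic polynomial-time algorithm that, given $k$, $\eps$ and an $\eps$-corrupted set of $N=\Omega(k^2\log(2d/\tau)/\eps^2)$ samples from $\cN(\mu,I)$ with $\mu$ $k$-sparse, outputs $\widehat\mu$ satisfying $\|\widehat\mu-\mu\|_2=O(\eps\sqrt{\log(1/\eps)})$ with probability at least $1-\tau$.
\end{theorem}

The same filter gives the second theorem (Theorems 1.3 and 5.1 of~\cite{DKK+19}), with fewer samples.

\begin{theorem}[Robust Sparse PCA]\label{thm:pca-intro}
There is a deterministic polynomial-time algorithm that, given $k$, $\eps$ and an $\eps$-corrupted set of $N=\Omega(k^2\log(2d/\tau)/\eps^2)$ samples from $\cN(0,I+\rho vv^T)$ with $v$ a $k$-sparse unit vector and $0<\rho\le O(1)$, outputs $\widehat v$ satisfying $\|\widehat v\widehat v^T-vv^T\|_F=O(\eps\log(1/\eps)/\rho)$ with probability at least $1-\tau$.
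\end{theorem}

In both statements $\eps$ may be anywhere below a fixed constant smaller than $1/2$. The error of any estimator of the mean must blow up as $\eps\to1/2$, and Theorems~\ref{thm:mean} and~\ref{thm:pca} give our dependence on $1/2-\eps$ explicitly. Neither algorithm solves a convex program.

The simplest earlier proofs we know are the stability-based filtering argument of~\cite{DK23}, used for sparse problems in~\cite{Pen24,IP26}, and the stationary-point argument of~\cite{CDG+22}. They have three main parts:
\begin{enumerate}
\item a \emph{stability} theorem, controlling the first and second moments of all large subsets of the clean sample;
\item a \emph{certificate} lemma, bounding the error of the empirical mean in terms of the empirical covariance;
\item a \emph{progress} lemma, which applies both of these to the current iterate, because the scores are centered at the current mean.
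\end{enumerate}
Centering is especially awkward under sparsity. An error $z$ in the center adds $zz^T$ to the second moments, and the $k^2$ largest entries of $zz^T$ can be large even when the $k$ largest entries of $z$ are small. This is handled in~\cite{DKK+19} by a second, linear filter, and in~\cite{CDG+22} by a special row-wise norm.

We do not center at all. The progress lemma becomes a counting argument that needs no certificate and no induction hypothesis on the weights (Proposition~\ref{prop:filter}). The stability theorem shrinks to two upper bounds on averages of quadratic forms, both obtained from one moment generating function (Lemma~\ref{lem:good}). The certificate is needed only at the end. We prove every step, and use nothing beyond textbook inequalities.

Scoring pairs has a cost. Our algorithms use $O(\eps N(Nd^2+N^2k^2))$ arithmetic operations, against $O(\eps N^2d^2)$ in~\cite{DKK+19}; the two bounds agree when $Nk^2\le d^2$. As in that paper, we compute with real numbers and treat eigenvector computation, which we need only for PCA, as a primitive.

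\subsection{Related Work}

The closest idea is the \emph{difference-of-pairs filter} of Diakonikolas, Kane, Karmalkar, Pensia and Pittas~\cite{DKK+22} for list-decodable mean estimation, which also takes differences to eliminate the unknown mean. That filter deletes differences, and the surviving graph must then be rounded to a set of points. We keep the weights on the points and give each pair the product of its two weights, so there is nothing to round. Charging both endpoints of an edge is the local-ratio idea for vertex cover~\cite{BE85}. We have not seen this combination in the literature.

The other ingredients are known. Filtering and the Cauchy--Schwarz certificate go back to~\cite{DKK+16}, and lowering weights in proportion to scores appears in~\cite{SCV18,DHL19}. Testing against the $O(k^2)$ largest entries of the covariance is the idea of~\cite{DKK+19}. Averages over pairs are handled by Hoeffding's permutation argument~\cite{Hoe63}. For PCA we borrow the row-wise selection rule of~\cite{CDG+22} and one step of the truncated power method~\cite{YZ13}. Corruption rates up to $1/2$ were treated for the dense filter in~\cite{ZJS22}, and by sum-of-squares methods, including for sparse means, in~\cite{CSS24}.

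For sparse PCA, roughly $k^2\log d/\eps^2$ samples were already known to suffice with the ellipsoid method~\cite{BDLS17}, with the larger error $O(\sqrt{\eps\log(1/\eps)/\rho})$~\cite{CDG+22}, and with optimal error in Huber's weaker contamination model~\cite{DKK+24}.

\subsection{Paper Organization}

Section~\ref{sec:alg} describes the algorithms informally and Section~\ref{sec:prelims} fixes notation. Theorem~\ref{thm:mean-intro} is proved in Section~\ref{sec:mean}, with its one probabilistic lemma in Appendix~\ref{app:good}. Section~\ref{sec:pca} proves Theorem~\ref{thm:pca-intro} and is not needed for the mean.

\section{Algorithms}\label{sec:alg}

\paragraph{Overview of Filtering on Pairs.}
If $x_i$ and $x_j$ are independent draws from $\cN(\mu,I)$, then $y=(x_i-x_j)/\sqrt2$ is a standard Gaussian, whatever $\mu$ is. For a sparse matrix $A$ of unit Frobenius norm, the score $y^TAy-\tr A$ therefore rarely exceeds a fixed threshold $L\approx\log(1/\eps)$. If the total excess over $L$ is large, most of it must come from pairs that contain an outlier. We lower the weights of both endpoints of each pair in proportion to its excess, so nearly half of the removed weight belongs to outliers. This is safe however $A$ was chosen.

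\paragraph{Robust Sparse Mean Estimation.}
We take $A$ to consist of the largest entries of the weighted covariance minus the identity. Once this one test is passed, no sparse direction has much excess variance. The pairs joining an outlier to an inlier are then short on average in every sparse direction. The sum of their differences is, up to normalization, exactly the shift that the outliers cause in the mean.

\paragraph{Robust Sparse PCA.}
We run the same filter with four tests. Two of them locate a rough approximation $u$ to $v$. The other two show that little excess variance remains orthogonal to $u$. One power iteration from $u$ then gives the required accuracy.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Basic Notation.}
We write $t_+=\max(t,0)$ and $\ip{A,M}=\tr(A^TM)$, and assume $1\le k\le d$. For $H\subseteq[d]$, the vector $v_H$ and the matrix $M_H$ are obtained by zeroing all entries outside $H$ and $H\times H$, respectively. The map $h_k$ zeroes all but $k$ coordinates of largest magnitude. Ties are broken arbitrarily throughout.

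\begin{fact}\label{fact:threshold}
If $a$ is $k$-sparse and $\ip{e,b-a}\le\eta$ for all $2k$-sparse unit vectors $e$, then $\|h_k(b)-a\|_2\le2\eta$.
\end{fact}
\begin{proof}
The vector $z=h_k(b)-a$ is $2k$-sparse. Since $h_k(b)$ is a nearest $k$-sparse vector to $b$, we have $\|z-(b-a)\|_2\le\|b-a\|_2$. Squaring gives $\|z\|_2^2\le2\ip{z,b-a}\le2\eta\|z\|_2$.
\end{proof}

\paragraph{Parameters.}
To treat both problems at once, let the clean distribution be $\cN(\mu,\Sigma)$ with $\Sigma=I+\rho vv^T$, $\|v\|_2=1$ and $1\le1+\rho\le\kappa$, where the bound $\kappa$ is known. For mean estimation, $\Sigma=I$ and $\kappa=1$. Put
\[
\gamma=\tfrac12-\eps,\qquad L=24\kappa\ln(1/\eps),\qquad \delta=10\eps L/\gamma .
\]
Note that $L\ge16\kappa$ and $\delta\ge20\eps L$.

\paragraph{Tests.}
A \emph{test} is a $d\times d$ matrix $A$ with $\|A\|_F\le1$ and at most $9k^2$ nonzero entries. The set $\cA$ of tests is closed under negation and contains $ee^T$ for every $3k$-sparse unit vector $e$. Let $\Top(M)$ be obtained from $M$ by keeping its $9k^2$ entries of largest magnitude and scaling to unit Frobenius norm, with $\Top(0)=0$. This matrix maximizes $\ip{A,M}$ over $A\in\cA$, so
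\begin{equation}\label{eq:top}
e^TMe\le\ip{\Top(M),M}\qquad\text{for every $3k$-sparse unit vector $e$.}
\end{equation}

\paragraph{Pairs.}
Let $S=(x_1,\dots,x_N)$ be the input and $G=(x_1^*,\dots,x_N^*)$ the clean sample, indexed so that $x_i=x_i^*$ outside a set $B$ with $|B|\le\eps N$. We write $\avg[\cdot]$ for the average over ordered pairs $(i,j)$ with $i\ne j$. Define
\[
y_{ij}=(x_i-x_j)/\sqrt2,\qquad p_{ij}(A)=y_{ij}^TAy_{ij}-\tr A,
\]
and define $y^*_{ij}$ and $p^*_{ij}(A)$ in the same way from $G$. For weights $w\in[0,1]^N$, let
\[
|w|=\sum_iw_i,\qquad \mu_w=\frac1{|w|}\sum_iw_ix_i,\qquad M_w=\avg\big[w_iw_j(y_{ij}y_{ij}^T-I)\big].
\]
Thus $\ip{A,M_w}=\avg[w_iw_jp_{ij}(A)]$. Finally, $w'$ denotes $w$ with its coordinates in $B$ set to zero.

\section{Robust Sparse Mean Estimation}\label{sec:mean}

The filter takes as a parameter a rule $\cT$ that maps a matrix to a finite set of tests.

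\begin{algorithm}[ht]
\caption{Robust Sparse Mean Estimation via Filtering on Pairs}\label{alg:mean}
\begin{algorithmic}[1]
\Procedure{Pair-Filter}{$S,\cT$}
\State Set $w_i=1$ for all $i$.
\While{some $A\in\cT(M_w)$ has $\avg[q_{ij}]>\eps L/\gamma$, where $q_{ij}=w_iw_j(p_{ij}(A)-L)_+$,}
\State Let $s_i=\sum_{j\ne i}q_{ij}$ for all $i$.
\State Replace $w$ by $w-ts$, with $t$ as large as possible subject to $w-ts\ge0$.
\EndWhile
\State \Return $w$.
\EndProcedure
\Statex
\Procedure{Robust-Sparse-Mean}{$S$}
\State Let $w=\textsc{Pair-Filter}(S,\cT)$, where $\cT(M)=\{\Top(M)\}$.
\State \Return $\widehat\mu=h_k(\mu_w)$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

We prove Theorem~\ref{thm:mean-intro} in the following form. Here and below, $C$ is a large absolute constant.

\begin{theorem}\label{thm:mean}
Let $0<\eps<1/2$, $0<\tau<1$, and let $S$ be an $\eps$-corrupted set of $N\ge Ck^2\ln(2d/\tau)/\eps^2$ samples from $\cN(\mu,I)$, where $\mu$ is $k$-sparse. With probability at least $1-\tau$, Algorithm~\ref{alg:mean} uses $O(\eps N(Nd^2+N^2k^2))$ operations and returns $\widehat\mu$ with $\|\widehat\mu-\mu\|_2=O(\gamma^{-5/2}\eps\sqrt{\ln(1/\eps)})$.
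\end{theorem}

\subsection{Proof of Theorem~\ref{thm:mean}}

The filter needs only two properties of the clean sample.

\begin{definition}\label{def:good}
The sample $G$ is \emph{good} if every test $A$ satisfies
\[
\text{\rm(i)}\ \ \avg[p^*_{ij}(A)]\le\ip{A,\Sigma-I}+\eps L,
\qquad\qquad
\text{\rm(ii)}\ \ \avg[(p^*_{ij}(A)-L)_+]\le\eps L .
\]
\end{definition}

\begin{lemma}\label{lem:good}
A sample of $N\ge Ck^2\ln(2d/\tau)/\eps^2$ independent draws from $\cN(\mu,\Sigma)$ is good with probability at least $1-\tau/2$.
\end{lemma}

The proof is in Appendix~\ref{app:good}. We next show that the filter keeps most of the clean weight.

\begin{proposition}\label{prop:filter}
If $G$ is good, then for any rule $\cT$, \textsc{Pair-Filter} stops after at most $4\eps N$ updates, and its output satisfies $|w'|\ge(1-4\eps)N$ and $|w'|\ge\gamma N$.
\end{proposition}
\begin{proof}
Consider one update, and let $Q=\sum_{i\ne j}q_{ij}=\sum_is_i$. By (ii) and the loop condition, pairs with both endpoints outside $B$ contribute at most $\gamma Q$ to $Q$. Every other pair has an endpoint in $B$, and $q_{ij}=q_{ji}$, so
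\[
\sum_{i\in B}s_i\ge\frac{1-\gamma}2\,Q .
\]
Hence the indices outside $B$ lose at most $\frac{1+\gamma}{1-\gamma}$ times as much weight as those in $B$. The latter can lose at most $|B|$ over the whole run. At all times, therefore,
\[
N-|w'|\le|B|+\frac{1+\gamma}{1-\gamma}\,|B|\le\frac{4\eps}{1+2\eps}\,N\le\min(4\eps,\,1-\gamma)\,N .
\]
Since $s_i=0$ whenever $w_i=0$, each update turns some positive weight into zero. At most $N-|w'|\le4\eps N$ weights can be zero, which bounds the number of updates.
\end{proof}

From now on $G$ is good and $w$ is the output of the filter. Both the weighted input and the clean sample contain the clean points weighted by $w'$. What they add to this common part is described by the pair weights
\[
c_{ij}=w_iw_j-w_i'w_j'\qquad\text{and}\qquad c^*_{ij}=1-w_i'w_j' .
\]
We have $0\le c_{ij}\le c^*_{ij}\le(1-w_i')+(1-w_j')$, so Proposition~\ref{prop:filter} gives
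\begin{equation}\label{eq:mass}
\avg[c_{ij}]\le\avg[c^*_{ij}]\le8\eps .
\end{equation}

\begin{lemma}\label{lem:output}
Let $R=M_w-(\Sigma-I)$.
\begin{enumerate}
\item[\rm(a)] Every $A\in\cT(M_w)$ satisfies $\ip{A,R}\le\delta$.
\item[\rm(b)] Every $3k$-sparse unit vector $e$ satisfies
\[
\avg[c_{ij}\ip{e,y_{ij}}^2]\le e^TRe+\delta\qquad\text{and}\qquad\avg[c^*_{ij}\ip{e,y^*_{ij}}^2]\le\delta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $p\le L+(p-L)_+$ for all real $p$, condition (ii) and \eqref{eq:mass} give, for every test $A$,
\begin{equation}\label{eq:clean}
\avg[c^*_{ij}p^*_{ij}(A)]\le8\eps L+\eps L=9\eps L .
\end{equation}
Moreover $p_{ij}=p^*_{ij}$ whenever $w_i'w_j'\ne0$, so
\[
\ip{A,M_w}=\avg[c_{ij}p_{ij}(A)]+\avg[p^*_{ij}(A)]-\avg[c^*_{ij}p^*_{ij}(A)] .
\]
Applying (i) and \eqref{eq:clean} to $A$ and to $-A$, we obtain
\begin{equation}\label{eq:split}
\big|\ip{A,R}-\avg[c_{ij}p_{ij}(A)]\big|\le10\eps L .
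\end{equation}

If $A\in\cT(M_w)$, then $c_{ij}p_{ij}(A)\le c_{ij}L+q_{ij}$, and $\avg[q_{ij}]\le\eps L/\gamma$ because the filter has stopped. So $\ip{A,R}\le18\eps L+\eps L/\gamma\le\delta$, which is (a).

For (b), take $A=ee^T$ in \eqref{eq:split} and \eqref{eq:clean}. Then $\ip{e,y_{ij}}^2=p_{ij}(A)+1$, and likewise for the clean sample. Both bounds follow from \eqref{eq:mass} and $10\eps L+8\eps\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $\mu^*$ be the average of $G$. Each coordinate of $\mu^*-\mu$ is $\cN(0,1/N)$, so $\|\mu^*-\mu\|_\infty\le\eps/\sqrt{2k}$ except with probability $2d\exp(-N\eps^2/(4k))\le\tau/2$. Assume this bound, and assume that $G$ is good.

Fix a $2k$-sparse unit vector $e$. Here $R=M_w$, so \eqref{eq:top} and Lemma~\ref{lem:output}(a) give $e^TRe\le\delta$. Both averages in Lemma~\ref{lem:output}(b) are therefore at most $2\delta$. As $\sum_{i,j}w_i'w_j'(x_i-x_j)=0$, we have
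\[
|w|\,|w'|\,(\mu_w-\mu_{w'})=\sum_{i\ne j}(w_i-w_i')\,w_j'\,(x_i-x_j).
\]
The coefficients on the right lie between $0$ and $c_{ij}$, and $|w|\,|w'|\ge\gamma^2N^2$. By Cauchy--Schwarz and \eqref{eq:mass},
\[
\gamma^2\,|\ip{e,\mu_w-\mu_{w'}}|\le\sqrt2\,\avg\big[c_{ij}|\ip{e,y_{ij}}|\big]\le\sqrt{2\cdot8\eps\cdot2\delta}\le6\sqrt{\eps\delta}.
\]
Now repeat this computation with $G$ in place of $S$ and all-ones weights in place of $w$. This replaces $\mu_w$ by $\mu^*$ and $c_{ij}$ by $c^*_{ij}$, and leaves $\mu_{w'}$ unchanged. It gives $\gamma^2|\ip{e,\mu^*-\mu_{w'}}|\le6\sqrt{\eps\delta}$. Since $|\ip{e,\mu^*-\mu}|\le\eps$, we conclude that
\[
|\ip{e,\mu_w-\mu}|\le12\gamma^{-2}\sqrt{\eps\delta}+\eps=O\big(\gamma^{-5/2}\eps\sqrt{\ln(1/\eps)}\big).
\]
Fact~\ref{fact:threshold} turns this into the required bound on $\|\widehat\mu-\mu\|_2$.

For the running time, note that $\sum_{i\ne j}w_iw_jy_{ij}y_{ij}^T=|w|\sum_iw_i(x_i-\mu_w)(x_i-\mu_w)^T$. Each of the $O(\eps N)$ passes thus takes $O(Nd^2)$ operations to form $M_w$ and $\Top(M_w)$, and $O(N^2k^2)$ to score the pairs.
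\end{proof}

\section{Robust Sparse PCA}\label{sec:pca}

\begin{algorithm}[ht]
\caption{Robust Sparse PCA via Filtering on Pairs}\label{alg:pca}
\begin{algorithmic}[1]
\Procedure{PCA-Tests}{$M$}
\State In each row of $M$ keep the $k$ entries of largest magnitude, then keep the $k$ resulting rows of largest norm. Let $H$ index these rows, and let $A_1$ be $\Top$ of the resulting matrix.
\State Let $\lambda$ be the largest eigenvalue of the $H\times H$ submatrix of $M$, and let $u$ be a corresponding unit eigenvector, extended by zeros.
\State \Return $A_1$, \ $A_2=uu^T$, \ $A_3=\Top(M_H-\lambda uu^T)$, \ $A_4=\Top(M_{[d]\setminus H})$.
\EndProcedure
\Statex
\Procedure{Robust-Sparse-PCA}{$S$}
\State Let $w=\textsc{Pair-Filter}(S,\textsc{PCA-Tests})$, and let $u$ be the vector from the last call to \textsc{PCA-Tests}.
\State \Return the unit vector $\widehat v$ in the direction of $h_k(M_wu)$, or any unit vector if this is zero.
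\EndProcedure
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:pca-intro} is the case of the following statement in which $\kappa$ and $\gamma$ are bounded above and below, respectively, by constants.

\begin{theorem}\label{thm:pca}
Let $0<\eps<1/2$, $0<\tau<1$, and let $S$ be an $\eps$-corrupted set of $N\ge Ck^2\ln(2d/\tau)/\eps^2$ samples from $\cN(\mu,I+\rho vv^T)$, where $v$ is a $k$-sparse unit vector, $0<\rho\le\kappa-1$, and $\mu$ is arbitrary. With probability at least $1-\tau$, Algorithm~\ref{alg:pca} stops after at most $4\eps N$ updates and returns $\widehat v$ with
\[
\|\widehat v\widehat v^T-vv^T\|_F\le\frac{60\,\delta}\rho=O\Big(\frac{\kappa\,\eps\ln(1/\eps)}{\gamma\rho}\Big).
\]
\end{theorem}

By Lemma~\ref{lem:good} we may assume that $G$ is good, so Proposition~\ref{prop:filter} and Lemma~\ref{lem:output} apply. We may also assume $\rho\ge40\delta$, since the error never exceeds $\sqrt2$. Write $M=M_w=\rho vv^T+R$. The two parts of Lemma~\ref{lem:output} give
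\begin{align}
\ip{A_\ell,M}&\le\rho\,v^TA_\ell v+\delta&&\text{for }\ell=1,2,3,4,\label{eq:upper}\\
e^TRe&\ge-\delta&&\text{for every $3k$-sparse unit vector $e$.}\label{eq:lower}
\end{align}
The first two tests show that $u$ is roughly aligned with $v$.

\begin{lemma}\label{lem:warm}
We have $\rho\,(1-\ip{u,v}^2)\le6\delta$.
\end{lemma}
\begin{proof}
By construction, $\ip{A_1,M}$ is at least the Frobenius norm of any $k\times k$ submatrix of $M$, and hence at least $v^TMv$. The rows of $A_1$ outside $H$ vanish, so $v^TA_1v\le\|v_H\|_2$. By \eqref{eq:lower} and \eqref{eq:upper},
\[
\rho-\delta\le v^TMv\le\ip{A_1,M}\le\rho\|v_H\|_2+\delta ,
\]
whence $\rho\|v_H\|_2^2\ge\rho-4\delta$. Taking $e=v_H/\|v_H\|_2$ in \eqref{eq:lower} gives $\lambda\ge e^TMe\ge\rho-5\delta$. On the other hand, $\lambda=\ip{A_2,M}\le\rho\ip{u,v}^2+\delta$.
\end{proof}

The last two tests show that $R$ has little effect on a power iteration from $u$.

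\begin{lemma}\label{lem:power}
For every $2k$-sparse unit vector $e$, we have $|e^TRu|\le8\delta$.
\end{lemma}
\begin{proof}
The matrix $A_3$ is a multiple of $M_H-\lambda uu^T$, and $A_4$ is supported outside the rows and columns in $H$. So both annihilate $u$ on the left and on the right. For $\ell=3,4$ it follows that $v^TA_\ell v\le1-\ip{u,v}^2$, and hence $\ip{A_\ell,M}\le7\delta$ by \eqref{eq:upper} and Lemma~\ref{lem:warm}. Also $\ip{A_3,M}=\ip{A_3,M_H-\lambda uu^T}$ and $\ip{A_4,M}=\ip{A_4,M_{[d]\setminus H}}$. By \eqref{eq:top}, we obtain $f^TRf\le f^TMf\le7\delta$ for every $3k$-sparse unit vector $f$ that is either supported on $H$ and orthogonal to $u$, or supported outside $H$. The test $A_2$ gives $u^TRu\le\delta$.

Let $J$ be the union of $H$ and the support of $e$, so $|J|\le3k$. By \eqref{eq:lower}, $R+\delta I$ is positive semidefinite on vectors supported on $J$, and so defines a seminorm $\|\cdot\|_*$ there. Split $e$ into three orthogonal pieces: a multiple of $u$, a vector supported on $H$ and orthogonal to $u$, and $e_{J\setminus H}$. Each piece $f$ has $\|f\|_*\le\sqrt{8\delta}\,\|f\|_2$, so $\|e\|_*\le\sqrt{24\delta}$. Also $\|u\|_*\le\sqrt{2\delta}$. By Cauchy--Schwarz,
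\[
|e^TRu|\le\|e\|_*\|u\|_*+\delta\le8\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
We have $Mu=\alpha v+Ru$ with $\alpha=\rho\ip{u,v}$, and $|\alpha|\ge\rho/2$ by Lemma~\ref{lem:warm}. Lemma~\ref{lem:power} and Fact~\ref{fact:threshold} give $\|h_k(Mu)-\alpha v\|_2\le16\delta<|\alpha|$. Thus $h_k(Mu)\ne0$, and the angle $\theta$ between $\widehat v$ and $v$ satisfies $|\alpha|\sin\theta\le16\delta$. Finally, $\|\widehat v\widehat v^T-vv^T\|_F=\sqrt2\sin\theta\le46\delta/\rho$.
\end{proof}

\section{Conclusion}

Scoring pairs separates the safety of the filter from the accuracy of the estimate. Any test may be tried at any time, and an estimation problem reduces to choosing tests whose passing implies accuracy. One test suffices for the sparse mean and four for sparse PCA. We have not optimized the constants or the dependence on $1/2-\eps$, and we make no claim about performance in practice.

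\appendix

\section{Proof of Lemma~\ref{lem:good}}\label{app:good}

\paragraph{Reduction to finitely many matrices.}
Let $\mathcal C$ be the set of matrices $Z/(3k)$, where $Z$ has integer entries and $\|Z\|_F\le6k$. The absolute values of the entries of such a $Z$ sum to at most $\|Z\|_F^2\le36k^2$. So $Z$ is a sum of $36k^2$ matrices, each zero or with a single entry $\pm1$, and $|\mathcal C|\le(2d^2+1)^{36k^2}$.

If $A$ is a test, then $3kA$ is a convex combination of the integer matrices obtained by rounding each of its nonzero entries up or down. Each of these has Frobenius norm at most $3k+\sqrt{9k^2}=6k$. Hence $\cA$ lies in the convex hull of $\mathcal C$. Conditions (i) and (ii) each define a convex set of matrices $A$, so it suffices to verify them on $\mathcal C$.

\paragraph{One pair.}
Fix $A\in\mathcal C$, so that $\|A\|_F\le2$. Let $Y\sim\cN(0,\Sigma)$, $p(Y)=Y^TAY-\tr A$, and $m=\E[p(Y)]=\ip{A,\Sigma-I}\le2\kappa$. Diagonalizing the symmetric part of $\Sigma^{1/2}A\Sigma^{1/2}$, we can write $p(Y)-m=\sum_\ell a_\ell(g_\ell^2-1)$, where the $g_\ell$ are independent standard Gaussians and $\sum_\ell a_\ell^2\le4\kappa^2$. For $|b|\le1/4$ we have $\E[\exp(b(g_\ell^2-1))]=\exp(-b)(1-2b)^{-1/2}\le\exp(2b^2)$. Therefore
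\begin{equation}\label{eq:mgf}
\E\Big[\exp\Big(\theta\,\frac{p(Y)-m}{8\kappa}\Big)\Big]\le\exp(\theta^2/8)\qquad\text{for }0\le\theta\le1 .
\end{equation}
We claim that both of the functions
\[
f_1=\frac{\eps\,(p-m)}{8\kappa}\qquad\text{and}\qquad f_2=\frac{(p-L)_+}{8\kappa}
\]
satisfy $\E[\exp f(Y)]\le\exp(\eps^2)$. For $f_1$, take $\theta=\eps$ in \eqref{eq:mgf}. For $f_2$, take $\theta=1$ and use $\exp(-L/(8\kappa))=\eps^3$ to get
\[
\E[\exp f_2(Y)]\le1+\eps^3\,\E\big[\exp(p(Y)/(8\kappa))\big]\le1+\eps^3\exp(3/8)\le1+\eps^2 .
\]

\paragraph{All pairs.}
Let $f\in\{f_1,f_2\}$ and $n=\lfloor N/2\rfloor$. Following Hoeffding~\cite{Hoe63}, observe that $n\avg[f(y^*_{ij})]$ is the average, over all permutations $\pi$ of $[N]$, of
\[
\sum_{r=1}^nf\big(y^*_{\pi(2r-1),\pi(2r)}\big).
\]
Each such sum consists of $n$ independent copies of $f(Y)$. Jensen's inequality gives $\E[\exp(n\avg[f(y^*_{ij})])]\le\exp(n\eps^2)$, and so by Markov's inequality
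\[
\pr\big[\avg[f(y^*_{ij})]>2\eps^2\big]\le\exp(-n\eps^2).
\]
Since $16\kappa\le L$, the bound $\avg[f(y^*_{ij})]\le2\eps^2$ implies (i) when $f=f_1$ and (ii) when $f=f_2$. A union bound shows that $G$ fails to be good with probability at most $2(2d^2+1)^{36k^2}\exp(-n\eps^2)$, which is at most $\tau/2$ when $C$ is large enough. \qed

\end{document}
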